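\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{op}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title[Stability indices and Albanese fibers]{On the canonical stability index of an irregular variety and of its Albanese fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

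\begin{document}

\begin{abstract}
We prove that the birationality of pluricanonical maps does not lift from Albanese fibers. For every $r\geq 2$ we construct an irregular variety of general type with canonical stability index $2r$ whose Albanese fiber has canonical stability index $r$. We also determine the exact degree from which birationality on the fiber forces generic finiteness on the total space. The examples are free quotients, by a Heisenberg action, of hypersurfaces in the product of a Fano variety and an elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex. Let $X$ be a smooth projective variety of general type and $\varphi_{m,X}$ the map defined by $|mK_X|$. The \emph{canonical stability index} $r_s(X)$ is the least positive integer $r$ such that $\varphi_{m,X}$ is birational for every $m\geq r$. By the theorem of Hacon--McKernan \cite{HM}, Takayama \cite{Tak} and Tsuji \cite{Tsu}, it has a finite maximum $r_n$ in each dimension $n$.

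Irregular varieties tend to have much smaller indices. Irregular surfaces satisfy $r_s\leq 3=r_1$ (see Bombieri \cite{Bom}), and irregular $3$-folds satisfy $r_s\leq 5=r_2$ by Chen--Chen--Chen--Jiang \cite{CCCJ}. In any dimension, if the Albanese fiber has dimension $0$, $1$ or $2$, then respectively $\varphi_3$, $\varphi_4$ or $\varphi_6$ is birational, by Jiang--Lahoz--Tirabassi \cite{JLT}, Jiang--Sun \cite{JS} and Sun \cite{Sun}. Chen--Jiang \cite[Theorem 7.2]{CJ} proved $r_s(X)\leq r_{n-1}$ for $n$-folds, $n\geq 4$, with non-surjective Albanese map. They asked whether this \emph{strong lifting principle} holds for all irregular $n$-folds \cite[Question 7.1]{CJ}.

For varieties of large volume, Chen--Liu \cite{CL} obtained the same inequality by comparing $X$ with the general fiber of a suitable fibration. The corresponding comparison for irregular varieties is the following. A positive answer would imply the strong lifting principle.

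\begin{question}\label{q}
Let $X$ be an irregular variety of general type with Albanese fiber $F$. Is $r_s(X)\leq\max\{r_s(F),3\}$? If not, how much is lost in passing from $F$ to $X$?
\end{question}

Upper bounds for the loss come from the method of Chen--Hacon \cite{CH}, which multiplies pluricanonical sections twisted by elements of $\Pic^0(X)$. Put
\[
\nu(F)=\min\{k\geq 2\mid P_k(F)>0\},
\]
and suppose $r_s(F)\geq 2$, so that $\nu(F)\leq r_s(F)$. The method shows that $\varphi_{m,X}$ is generically finite for $m\geq r_s(F)+\nu(F)$ and birational for $m\geq r_s(F)+2\nu(F)$; see Proposition \ref{upper}. The low-dimensional results suggest that the term $\nu(F)$ might be an artifact of the proof. We show that it is really there, for all possible values of the two invariants.

\begin{thm}\label{main}
Let $r\geq\nu\geq 2$ be integers. There is a smooth projective variety $X$ of general type with $q(X)=1$, and with Albanese fiber $F$, such that:
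\begin{enumerate}
\item $r_s(F)=r$ and $\nu(F)=\nu$;
\item $\varphi_{m,X}$ is not generically finite for any $m<r+\nu$;
\item $\varphi_{m,X}$ is birational for all $m\geq r+\nu$.
\end{enumerate}
In particular $r_s(X)=r+\nu$, and the choice $\nu=r$ gives $r_s(X)=2r_s(F)$.
\end{thm}

Thus the inequality in Question \ref{q} is false, and no additive constant repairs it. The degree $r_s(F)+\nu(F)$ is the optimal one for generic finiteness. Two things are not settled here. For birationality, we only locate the best constant $C$ in $r_s(X)\leq C\,r_s(F)$ between $2$ and $3$. We also do not decide \cite[Question 7.1]{CJ} itself, because our fibers have very large dimension and their indices are far below $r_{n-1}$. Theorem \ref{main} does show that this question cannot be answered by comparing $X$ with its own Albanese fiber.

Here is the idea of the construction. Let $a:X\to A$ be a fibration over an elliptic curve. For $m\geq2$ the bundle $a_*\OO_X(mK_X)$ is ample, but its slope can be tiny, and then global sections span only a small part of $H^0(F,mK_F)$. This does no harm for products of generators of the canonical ring of $F$, but it does for the generators themselves. We therefore arrange that, in each of the degrees $r,\dots,r+\nu-1$, the map $\varphi_{m,F}$ is birational only because of a large block of new generators. This needs a complete intersection of high codimension. To keep its canonical class equal to $\OO(1)$ we add many variables of weight one, and a cyclic quotient prevents them from producing sections of degree below $\nu$.

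Small slopes are obtained from the Heisenberg group, as in the description of stable bundles on elliptic curves by Atiyah \cite{Ati} and Oda \cite{Oda}. The surfaces in symmetric products of an elliptic curve studied by Catanese--Ciliberto \cite{CC} are the prototype of such families. Using many variables of equal weight to force canonical singularities goes back to Ballico--Pignatelli--Tasin \cite{BPT}.

Section 2 contains two Bertini-type lemmas and the upper bounds. The construction occupies Sections 3 and 4, and Theorem \ref{main} is proved in Section 5.

\section{Preliminaries}

\subsection{Notation and conventions}
We follow \cite{KM} for singularities of pairs. A rational map is called birational, or generically finite, if it is so onto its image. The \emph{Albanese fiber} of $X$ is a connected component of a very general fiber of the Albanese map over its image. For a variety $V$ with canonical singularities, $H^0(V,mK_V)$ is identified with the corresponding space on a resolution, and $P_m(V)$ is its dimension.

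\subsection{General members of linear systems}

\begin{lem}\label{bertini}
Let $Y$ be a projective variety with canonical singularities, $E$ a smooth projective curve, and $\Lambda$ a linear system of Cartier divisors on $Z=Y\times E$. Assume that:
\begin{enumerate}
\item $\Lambda$ has no fixed component and $\dim\varphi_\Lambda(Z)\geq 2$;
\item for each $(p,t)\in Z$, some member of $\Lambda$ cuts on $\{p\}\times E$ a divisor of multiplicity at most one at $t$.
\end{enumerate}
Then a general member of $\Lambda$ is irreducible and has canonical singularities.
\end{lem}

\begin{proof}
Fix $z=(p,t)$ and a member $D_z$ as in (2). We claim that $(Z,D_z)$ is canonical near $z$. This is clear if $z\notin D_z$. Otherwise let $\tau$ be a local equation of $D_z$. The map $(\mathrm{pr}_Y,\tau)$ to $Y\times\bA^1$ is \'etale at $z$. The pair $(Y\times\bA^1,Y\times\{0\})$ is canonical, as one sees by resolving $Y$. This proves the claim.

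Let $\sigma:Z'\to Z$ resolve both $Z$ and the base ideal of $\Lambda$, with exceptional divisors $E_i$. By Bertini's theorem, a general $D\in\Lambda$ is irreducible and its strict transform $D'$ is smooth. Write
\[
K_{Z'}+D'=\sigma^*(K_Z+D)+\sum a_iE_i .
\]
The order of $D$ along $E_i$ is minimal among members of $\Lambda$. Comparing with $D_z$ for a point $z\in\sigma(E_i)$ gives $a_i\geq 0$. So $(Z,D)$ is canonical, and $D$ is normal by \cite[Proposition 5.51]{KM}. Restricting the displayed formula to $D'$ shows that $D$ is canonical.
\end{proof}

\begin{lem}\label{restrict}
Let $\Pi$ be a generically finite rational map on a normal projective variety $Z$. Let $\Lambda$ be a linear system on $Z$ without fixed component whose general member is irreducible. If $(\Pi,\varphi_\Lambda)$ is birational, then $\Pi|_D$ is birational for general $D\in\Lambda$.
\end{lem}

\begin{proof}
Choose a dense open set $Z^\circ$ on which $\Lambda$ is free, $\Pi$ is a quasi-finite morphism, and $(\Pi,\varphi_\Lambda)$ is injective. The incidence variety
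\[
I=\{(z,D)\in Z^\circ\times\Lambda\mid z\in D\}
\]
has dimension $\dim Z+\dim\Lambda-1$. Let $I'\subset I$ be the constructible subset where $D$ contains a point $z'\in Z^\circ\setminus\{z\}$ with $\Pi(z')=\Pi(z)$. For a given $z$ there are finitely many such $z'$, and a general member through $z$ misses them. Hence $\dim I'<\dim I$. For general $D$, the fiber of $I'$ over $D$ thus has dimension less than $\dim D$, so $\Pi|_D$ is generically injective.
\end{proof}

\subsection{Upper bounds}
The next proposition is a form of the argument of Chen--Hacon \cite{CH}. The divisors on $\Pic^0(X)$ in its proof are of the kind used in \cite{BLNP,JLT}. We include the proof since we need this precise statement.

\begin{prop}\label{upper}
Let $X$ be a smooth projective irregular variety of general type with Albanese fiber $F$. Let $m,k\geq 2$ be integers such that $\varphi_{m,F}$ is birational and $P_k(F)>0$. Then:
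\begin{enumerate}
\item $\varphi_{m+k,X}$ is generically finite;
\item $\varphi_{m+k,X}$ is birational if there is a dense open subset of $X$ that is disjoint from $\Bs|kK_X+P|$ for every $P\in\Pic^0(X)$;
\item $\varphi_{m+2k,X}$ is birational.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a:X\to A$ be the Albanese map, $\widehat A=\Pic^0(A)$, and $\cF_i=a_*\OO_X(iK_X)$. The map $a$ factors through the canonical model of $X$, which exists by \cite{BCHM}. On that model, absolute and relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-5, Remark 1-2-6]{KMM} give
\[
H^j(A,\cF_i\otimes P)=0\qquad (j>0,\ i\geq 2,\ P\in\widehat A).
\]
Hence the spaces $H^0(X,iK_X+P)$ are the fibers of a vector bundle $\cE_i$ on $\widehat A$. Moreover, by Pareschi--Popa \cite[Proposition 2.13]{PP}, this vanishing implies that
\begin{equation}\label{cgg}
\bigoplus_{P\in\widehat A}H^0(A,\cF_i\otimes P)\otimes P^{-1}\longrightarrow\cF_i
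\end{equation}
is surjective.

By hypothesis, there is a dense open set $U\subset X$ on which $a^*\cF_i\to\OO_X(iK_X)$ is surjective for $i=m,k$, and on which the map to $\bP_A(\cF_m)$ is injective. For $t\in A$, let $\cP_t$ be the restriction of the Poincar\'e bundle to $\{t\}\times\widehat A$. For $x\in U$, a choice of basis of the fiber of $K_X$ at $x$ gives evaluation maps
\[
e^i_x:\cE_i\to\cP_{a(x)}\qquad(i=m,k).
\]
They are nonzero by \eqref{cgg}. Let $D^i_x$ be the divisorial part of the zero scheme of $e^i_x$. Multiplying sections of $mK_X+P$ and $kK_X-P$ for general $P$, we see that $|(m+k)K_X|$ is free on $U$.

Suppose that $x,y\in U$ have the same image under $\varphi_{m+k,X}$, and let $\iota=-1_{\widehat A}$. Multiplication of sections gives
\[
e^m_y\otimes\iota^*e^k_y=\gamma\cdot e^m_x\otimes\iota^*e^k_x
\]
as maps $\cE_m\otimes\iota^*\cE_k\to\OO_{\widehat A}$, for some $\gamma\in\bC^*$. Therefore
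\begin{equation}\label{div}
D^m_x+\iota^*D^k_x=D^m_y+\iota^*D^k_y,
\end{equation}
and $e^m_y=\phi\, e^m_x$ for a rational section $\phi$ of $\cP_{a(y)}\otimes\cP_{a(x)}^{-1}$ with divisor $D^m_y-D^m_x$.

We claim that $D^m_x=D^m_y$ forces $x=y$. In that case $\phi$ trivializes $\cP_{a(y)}\otimes\cP_{a(x)}^{-1}$, so $a(x)=a(y)$ and $\phi$ is constant. By \eqref{cgg}, the points $x$ and $y$ then have the same image in $\bP_A(\cF_m)$, which proves the claim.

An effective divisor has finitely many effective subdivisors. So \eqref{div} and the claim show that $\varphi_{m+k,X}|_U$ has finite fibers, which is (1). In case (2) we may shrink $U$ so that $D^k_x=0$ for all $x\in U$, and then $\varphi_{m+k,X}|_U$ is injective. Finally, each $|2kK_X+P|$ is free on $U$: multiply sections of $kK_X+Q$ and $kK_X+P-Q$ for general $Q$. So (3) follows from (2) with $2k$ in place of $k$.
\end{proof}

\section{The construction (Part I: a Fano variety with Heisenberg symmetry)}

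\subsection{Set-up}\label{setup}
Fix $r\geq\nu\geq 2$ and put $J=\{r,\dots,r+\nu-1\}$. Choose positive integers, in the following order:
\begin{itemize}
\item a common multiple $\ell\geq\nu(r+\nu)^2$ of $2\nu$ and of all elements of $J$;
\item a prime $N>\ell$;
\item a multiple $n_2$ of $N$ with $n_2\equiv-1\pmod\ell$;
\item a multiple $n$ of $N\ell$ with $n>2n_2+2$;
\item a large multiple $n_1$ of $N$ with $n_1\equiv1\pmod\ell$.
\end{itemize}
Put
\[
d_0=N^3\ell,\qquad c=n_2+(\nu-1)n,\qquad
d=1+n_1+2n_2+n\sum_{w\in J}w-cd_0 .
\]
Since $c$ and $d_0$ do not depend on $n_1$, we can take $n_1$ so large that $n_1\geq N^2$ and $d\geq 2d_0$. Our choices give
\begin{equation}\label{cong}
d\equiv0\pmod\ell,\qquad d\equiv1\pmod N,\qquad n_1+n_2\equiv0\pmod\nu .
\end{equation}

Let $E$ be an elliptic curve, $L$ a line bundle of degree $N$ on $E$, and $G=E[N]$. We recall some facts on theta groups from \cite[\S1]{Mum}. The translations by $G$ lift to an action on $L$ of the Heisenberg group $H$ of order $N^3$, whose center $\mu_N$ acts by scalars. If $N\nmid w$, then $H$ has a unique irreducible representation $\rho_w$ with central character $\zeta\mapsto\zeta^w$, and $\dim\rho_w=N$. The product $\rho_{-w}\otimes\rho_w$ is the regular representation of $G$. For $0<w<N$ we have $H^0(E,L^w)\cong\rho_w^{\oplus w}$.

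Let $S$ be the graded polynomial ring generated by the following blocks of variables:
\[
\begin{array}{llll}
A_1=\rho_{-1}^{\oplus n_1/N},&\text{of dimension }n_1&\text{and weight }1;&\\
A_2=\rho_{-2}^{\oplus n_2/N},&\text{of dimension }n_2&\text{and weight }2;&\\
B_w=\rho_{-w}^{\oplus n/N},&\text{of dimension }n&\text{and weight }w&(w\in J).
\end{array}
\]
Let $(\lambda,\eta)\in\Gamma=\bC^*\times\mu_\nu$ act on $A_1$, $A_2$, $B_w$ by the scalars $\lambda\eta$, $\lambda^2\eta$, $\lambda^w$, respectively. Put
\[
R=S^{\mu_\nu},\qquad \bP=\Proj R=(\Spec S\setminus\{0\})/\Gamma .
\]
The center of $H$ acts on $R_j$ by $\zeta^{-j}$. So $G$ acts on $\bP$, and it acts on $\OO(j)\boxtimes L^i$ over $\bP\times E$ whenever $i\equiv j\pmod N$.

Let $R'\subset R$ be the subring of polynomials involving only $A_1$ and $A_2$. Fix a basis $u_1,\dots,u_{n_1}$ of $A_1$ and a nonzero $v\in A_2$. For $j=b\nu+s$ with $b\geq1$ and $0\leq s<\nu$, put $g_j=u_1^{b\nu-s-1}v^s$. Then
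\begin{equation}\label{low}
R_j=0\quad(0<j<\nu),\qquad g_jA_1\subset R'_j\quad(j\geq\nu).
\end{equation}
A monomial of $R$ that is properly divisible by a variable in some $B_w$ has degree at least $r+\nu$. Hence
\begin{equation}\label{split}
R_j=R'_j\quad(j<r),\qquad R_j=R'_j\oplus B_j\quad(j\in J).
\end{equation}

\subsection{The ambient space}

\begin{lem}\label{ambient}
The following statements hold.
\begin{enumerate}
\item $\bP$ is canonical, and $\Gamma$ acts freely outside a subset of codimension at least $N$.
\item $\OO(\ell)$ is invertible, and $R_\ell$ is base point free and separates any two points. Consequently $R_{b\ell}$, $b\geq1$, takes arbitrary values on any set of at most $b+1$ points.
\item $R_{d_0}^H$ defines a morphism whose fibers are the $G$-orbits.
\item Every stabilizer $G_p$, $p\in\bP$, has order $1$ or $N$.
\end{enumerate}
\end{lem}

\begin{proof}
For a variable $z$, let $\Gamma_z$ be the kernel of its character. It has order at most $\nu(r+\nu)$, and the chart $\{z\neq0\}$ of $\bP$ is the quotient of the affine space $\{z=1\}$ by $\Gamma_z$.

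(1) A nontrivial element of $\Gamma$ acts nontrivially on $A_1$ or on $A_2$, hence on at least $N$ variables. If it lies in $\Gamma_z$, its age is at least $N/|\Gamma_z|>1$. The Reid--Tai criterion \cite[Theorem 4.11]{Reid} applies.

(2) For each variable $z$ we have $z^{a}\in R_\ell$, where $a=\ell/\deg z$. So $\OO(\ell)$ is invertible and free, and it remains to separate two points in the same chart. By Noether's bound, the ring of functions on the chart is generated by $\Gamma_z$-invariant monomials $M$ with at most $|\Gamma_z|$ factors. Such an $M$ has the same character as some power $z^b$. Since $\deg M\leq\nu(r+\nu)^2\leq\ell$, we have $b\leq a$. Thus $Mz^{a-b}\in R_\ell$, and these sections together with $z^a$ embed the chart. The last assertion follows by taking products.

(3) Suppose $p'\notin Gp$. By (2), some $f\in R_\ell$ vanishes at $p$ and at no point of $Gp'$. Then $\prod_{h\in H}hf\in R_{d_0}^H$ vanishes at $p$ and not at $p'$. This gives both freeness and separation of orbits.

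(4) The group $\Gamma$ acts by scalars on each block. A point fixed by $G$ would therefore give an $H$-stable line in the dual of some block, and there is no such line.
\end{proof}

\subsection{The Fano variety}
Let $Y\subset\bP$ be the intersection of $c$ general members of $R^H_{d_0}$. It is stable under $G$, and
\[
\dim Y=(n_1+n_2+\nu n-1)-c=n_1+n-1 .
\]
For $j\in J$, the subspace $g_jA_1\oplus B_j$ of $R_j$ defines a rational map
\[
\pi_j:\bP\dashrightarrow\bP^{n_1+n-1}.
\]

\begin{prop}\label{fano}
The variety $Y$ has the following properties.
\begin{enumerate}
\item $Y$ is irreducible and canonical, and $\omega_Y\cong\OO_Y(1-d)$. Outside a subset of codimension at least $N$, it is smooth and $\OO_Y(1)$ is invertible.
\item Each $\OO_Y(j)$ is Cohen--Macaulay, and $H^i(Y,\OO_Y(j))=0$ for $0<i<\dim Y$. For $j<d_0$ we have $H^0(Y,\OO_Y(j))=R_j$.
\item For $j\in J$, the map $\pi_j|_Y$ is dominant and generically finite. In particular $A_1$ defines a dominant map $\alpha:Y\dashrightarrow\bP^{n_1-1}$.
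\item For $p$ in a dense open subset $Y^\circ\subset Y$, the $N^2$ points $\alpha(gp)$, $g\in G$, are linearly independent.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{ambient}(3) and Bertini's theorem, the cone over $Y$ in $\Spec S$ is a complete intersection that is smooth outside the origin. Taking $\Gamma$-eigenspaces in the cohomology of the punctured cone gives (2). Likewise $Y$ is irreducible, it is canonical by \cite[Lemma 5.17]{KM}, and it meets the locus of nontrivial $\Gamma$-stabilizers properly. By \eqref{cong}, $\mu_\nu$ preserves the standard volume form on $\Spec S$. Adjunction now gives
\[
\omega_Y\cong\OO_Y\Big(cd_0-n_1-2n_2-n\sum_{w\in J}w\Big)=\OO_Y(1-d).
\]
This proves (1).

The ratios defining $\pi_j$ are algebraically independent on $\bP$. So a general fiber $\Phi$ of $\pi_j$, taken in its domain of definition, has dimension $c$. As $R^H_{d_0}$ defines a finite morphism, $c$ general members meet $\Phi$ in a finite nonempty set. Hence $\pi_j|_Y$ is generically finite, and it is dominant for reasons of dimension. This is (3).

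The $A_1$-coordinates of a point form a matrix with $N$ rows and $n_1/N\geq N$ columns, on which $H$ acts by left multiplication through $\rho_1$. By (3), this matrix has rank $N$ at a general point of $Y$. By Burnside's theorem, lifts of the $N^2$ elements of $G$ form a basis of $\End(\rho_1)$. So the translates of the matrix are linearly independent, which is (4).
\end{proof}

\section{The construction (Part II: the irregular variety)}

Keep the notation of Section 3. The group $G$ acts freely on $Z=Y\times E$.

\subsection{An invariant hypersurface}
For $e\in\{d,d-d_0\}$ put
\[
W_e=H^0(Z,\OO_Y(e)\boxtimes L)^G .
\]
By \eqref{cong}, $e$ is a multiple of $\ell$ and $e\equiv1\pmod N$. Also $e\geq N^2\ell$.

\begin{lem}\label{base}
For each $(p,t)\in Z$, some element of $W_e$ restricts to a section on $\{p\}\times E$ that vanishes to order at most one at $t$. The base locus of $W_e$ has codimension at least two.
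\end{lem}

\begin{proof}
By Lemma \ref{ambient}(2), sections of $\OO_Y(e)$ take arbitrary values on the orbit $Gp$. Taking $G$-invariants is exact, so $W_e$ maps onto
\[
H^0(Gp\times E,\OO_Y(e)\boxtimes L)^G\cong H^0(\{p\}\times E,\OO_Y(e)\boxtimes L)^{G_p}.
\]
If $G_p$ is trivial, this is the base point free space $H^0(E,L)$. If $|G_p|=N$, it is the space of sections of a line bundle of degree one on $E/G_p$. It is then spanned by a section with simple zeros on $E$. These are the only cases, by Lemma \ref{ambient}(4).

Thus the base locus is finite over $Y$. It lies over $Y\setminus Y^\circ$, because $G_p$ is trivial for $p\in Y^\circ$.
\end{proof}

Let $\tX\subset Z$ be the zero divisor of a general element of $W_d$, and let $F_0\subset Y$ be a general fiber of $\tX\to E$.

\begin{prop}\label{hyper}
The hypersurface $\tX$ has the following properties.
\begin{enumerate}
\item $\tX$ and $F_0$ are irreducible and canonical. For all $j$,
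\[
\omega_{\tX}^{[j]}\cong(\OO_Y(j)\boxtimes L^j)|_{\tX},\qquad
\omega_{F_0}^{[j]}\cong\OO_Y(j)|_{F_0}.
\]
In particular $K_{\tX}$ is ample.
\item $h^1(\OO_{\tX})=1$, and for $0<j<r+\nu$ we have
\[
H^0(\tX,jK_{\tX})=R_j\otimes H^0(E,L^j),\qquad H^0(F_0,jK_{F_0})=R_j .
\]
\item $\pi_j|_{F_0}$ is birational for each $j\in J$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{base} there is a nonzero $f\in W_{d-d_0}$, and
\begin{equation}\label{product}
f\cdot R^H_{d_0}|_Y\subset W_d .
\end{equation}
So the map defined by $W_d$ has image of dimension at least $\dim Y$. By Lemmas \ref{bertini} and \ref{base}, $\tX$ is irreducible and canonical. Its general fiber $F_0$ is canonical too. It is connected, being an ample divisor on $Y$.

The two isomorphisms in (1) hold outside codimension two, by adjunction and Proposition \ref{fano}(1). Their right-hand sides are Cohen--Macaulay, so they hold everywhere.

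For $0\leq j<r+\nu$ consider
\[
0\to\OO_Y(j-d)\boxtimes L^{j-1}\to\OO_Y(j)\boxtimes L^j\to\omega_{\tX}^{[j]}\to0 .
\]
By Proposition \ref{fano}(2), $H^i(Y,\OO_Y(j-d))=0$ for $i\leq2$. The K\"unneth formula gives the assertions on $\tX$ in (2). The analogous sequence on $Y$ gives the one on $F_0$.

For (3), let $\Pi_j=\pi_j|_Y\times\mathrm{id}_E$, which is generically finite. Take two points $(p,t)$ and $(p',t')$ in a sufficiently small dense open subset of $Z$, with the same image under both $\Pi_j$ and the map defined by $W_d$. Then $t=t'$ and $\alpha(p)=\alpha(p')$. By \eqref{product} and Lemma \ref{ambient}(3) we have $p'\in Gp$. So $p=p'$ by Proposition \ref{fano}(4). Lemma \ref{restrict} now shows that $\Pi_j|_{\tX}$ is birational. Since $\Pi_j$ is a map over $E$, it is birational on a general fiber.
\end{proof}

\subsection{Pluricanonical systems on the quotient}
Let $X$ be a resolution of $X_0=\tX/G$. The cover $\tX\to X_0$ is \'etale, so $X_0$ is canonical and $K_{X_0}$ is ample. Hence $X$ is of general type, and
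\[
\dim X=n_1+n-1 .
\]
The morphism $X\to E/G$ has connected fibers, and $q(X)=1$ by Proposition \ref{hyper}(2). It is therefore the Albanese map, and the Albanese fiber $F$ is a resolution of $F_0$.

Two $G$-linearizations of $\omega_{\tX}^{[j]}$ differ by a character. So for $0<j<r+\nu$ there is a character $\chi_j$ of $G$ such that
\begin{equation}\label{eigen}
H^0(X,jK_X)=\big(R_j\otimes H^0(E,L^j)\big)^{\chi_j},
\end{equation}
where the superscript denotes the eigenspace.

\begin{prop}\label{small}
For $0<j<r+\nu$, the map $\varphi_{j,X}$ is not generically finite.
\end{prop}

\begin{proof}
If $j<\nu$, then $P_j(X)=0$ by \eqref{low}. Assume $j\geq\nu$, and put $B_j=0$ if $j<r$. By \eqref{split} and \eqref{eigen},
\[
H^0(X,jK_X)\subset\big(R'_j\otimes H^0(E,L^j)\big)\oplus\big(B_j\otimes H^0(E,L^j)\big)^{\chi_j}.
\]
For $j\in J$, the representation $B_j\otimes H^0(E,L^j)$ is a sum of $jn/N$ copies of the regular representation $\rho_{-j}\otimes\rho_j$. So the second summand has dimension at most $jn/N<n/2$.

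Divide all sections by a fixed nonzero element of the first summand, to get rational functions on $\tX$. Those coming from the first summand are pulled back from $\Proj R'\times E$, which has dimension $n_1+n_2$. Counting transcendence degrees and using $n>2n_2+2$, we obtain
\[
\dim\varphi_{j,X}(X)\leq n_1+n_2+\frac n2<n_1+n-1=\dim X .\qedhere
\]
\end{proof}

\begin{prop}\label{free}
There is a dense open subset of $X$ that is disjoint from $\Bs|\nu K_X+P|$ for every $P\in\Pic^0(X)$.
\end{prop}

\begin{proof}
Let $(p,t)$ be a smooth point of $\tX$ such that $p\in Y^\circ$ and $u_1$ has no zero on $Gp$. Such points form a dense open set, because $\tX$ dominates $Y$. By Proposition \ref{fano}(4), the orbit $Gp$ is free, and the subspace $u_1^{\nu-1}A_1$ of $R_\nu$ takes arbitrary values on it.

Any $P\in\Pic^0(X)$ comes from $E/G$; let $P'$ be its pull-back to $E$. Elements of
\[
\big(R_\nu\otimes H^0(E,L^\nu\otimes P')\big)^{\chi_\nu}
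\]
give sections of $\nu K_X+P$. As in the proof of Lemma \ref{base}, restriction to $\{p\}\times E$ maps this space onto $H^0(E,L^\nu\otimes P')$. The latter has no base point, so some section is nonzero at the image of $(p,t)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ and $F$ be as in Section 4. By \eqref{low} and Proposition \ref{hyper}(2), we have $P_j(F)=0$ for $0<j<\nu$ and $P_\nu(F)>0$. So $\nu(F)=\nu$.

For $j\in J$, the map $\varphi_{j,F}$ is birational by Proposition \ref{hyper}(3). Multiplying by powers of a nonzero section of $\nu K_F$, we get the same for all $j\geq r$. On the other hand $R_{r-1}=R'_{r-1}$. So $|(r-1)K_F|$ is either empty or has image of dimension at most
\[
n_1+n_2-1<n_1+n-2=\dim F .
\]
Hence $r_s(F)=r$, and (1) holds.

Statement (2) is Proposition \ref{small}. Statement (3) follows from Proposition \ref{free} and Proposition \ref{upper}(2), applied with $k=\nu$ and any $m\geq r$.
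\end{proof}

Combining the examples with the upper bounds gives the following answer to Question \ref{q}.

\begin{cor}\label{optimal}
Fix $r\geq\nu\geq2$. Consider all irregular varieties $X$ of general type whose Albanese fiber satisfies $r_s(F)=r$ and $\nu(F)=\nu$.
\begin{enumerate}
\item The map $\varphi_{m,X}$ is generically finite for all such $X$ if and only if $m\geq r+\nu$.
\item The largest value of $r_s(X)$ lies between $r+\nu$ and $r+2\nu$.
\end{enumerate}
Both statements remain true if one also fixes any value $q(X)\geq3$.
\end{cor}

\begin{proof}
The upper bounds are Proposition \ref{upper}(1) and (3), and the lower bounds are Theorem \ref{main}. For the last sentence, replace the variety $X$ of Theorem \ref{main} by $X\times C$, where $C$ is a curve of genus at least $2$. The Albanese fiber is unchanged, and $\varphi_{m,X\times C}=\varphi_{m,X}\times\varphi_{m,C}$.
\end{proof}

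The range left in Corollary \ref{optimal}(2) is a narrow one geometrically. By Proposition \ref{upper}(2), a variety with $r_s(X)>r_s(F)+\nu(F)$ must be covered by the base loci of the systems $|\nu(F)K_X+P|$.

\begin{op}
Let $C$ be the supremum of $r_s(X)/r_s(F)$ over all irregular varieties of general type with $r_s(F)\geq2$. We have shown that $2\leq C\leq3$. What is $C$?
\end{op}

\end{document}
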